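\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\def\F{{\mathbb{F}}}
\def\Z{{\mathbb{Z}}}
\def\A{{\mathbb{A}}}
\def\bF{{\overline{\mathbb{F}}}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\Nm{{\mathbf N}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Variety Evasive Sets with Optimal Dependence on the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite field $\F$ and every $c\ge k$ we construct an explicit set of $|\F|^{n-c}$ points in $\F^n$ that meets each variety of dimension $k$ and degree $d$ in $O_n(d^{(c+1)/(c+1-k)})$ points, and we show that this exponent is optimal. The case $c=k$ is due to Dvir, Koll\'ar and Lovett, and in that case we halve the exponent of $n$ in their bound. For explicit sets of size $|\F|^{(1-\eps)n}$ and $d\le 2^{\eps n}$, we reduce the dependence on the degree from $d^{k+1}$ to $d\log^k d$. Over large fields, a non-explicit construction attains the optimal order $kd/\eps$ for degrees up to $2^{\Omega(\eps n)}$.
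\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\F$ be a field with $q$ elements. Call a variety in $\bF^n$ a {\em $(k,d)$-variety} if its dimension is at most $k$ and its degree is at most $d$. A set $S\subset\F^n$ is {\em variety evasive} if each $(k,d)$-variety contains few of its points, where `few' means a number that does not grow with $q$. We would like $S$ to be large, and to be explicit in the sense that an efficient algorithm maps indices bijectively to its elements.

These sets were introduced by Dvir, Koll\'ar and Lovett \cite{DKL}, following the work of Dvir and Lovett \cite{DL} on subspaces. The main theorem of \cite{DKL} gives explicit sets of size $q^{n-k}$ with intersections at most $d\cdot O((d+n)\log(d+n))^k$, under a coprimality condition involving $q-1$. For size $q^{(1-\eps)n}$ the same paper obtains $(d+k/\eps)^{O(k^2)}$ explicitly, and $O\big(\frac d\eps\binom{k+d+2}{k}\big)$ for a random set. Each of these bounds grows at least like $d^{k+1}$.

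Later work has concerned small degrees. Lim, Nie and Zeng \cite{LNZ} proved that, for large $q$, there exist sets of size $\Omega(q^{n-k})$ with intersections $O_{k,d}(n^{1+1/2+\dots+1/k})$. Their sets are not explicit. For $r$-dimensional subspaces and size $q^{(1-\eps)n}$, with $r$ and $\eps$ constant, explicit constructions now reach the bound $O(r/\eps)$ of a random set \cite{Gur}; see Brakensiek et al.\ \cite{BCC} and \cite[Appendix A]{LR}. This also handles varieties of small degree, because an irreducible $(k,d)$-variety lies in an affine subspace of dimension less than $k+d$. That reduction gives nothing once $d$ is much larger than $\eps n$.

We show that the growth $d^{k+1}$ is necessary only at the extreme size $q^{n-k}$. Our results are the following.
\begin{enumerate}
\item For each $c\ge k$ there is an explicit set of size $q^{n-c}$ with intersections $O_n(d^{(c+1)/(c+1-k)})$. No set of this size has a smaller exponent (Corollary~\ref{cor-finite} and Theorem~\ref{thm-lower}).
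\item For $d\le 2^{\eps n}$ there is an explicit set of size $q^{(1-\eps)n}$ with intersections $O_{k,\eps}(d\log^k(2d))$ (Corollary~\ref{cor-finite}). The logarithm can be removed for varieties defined over $\F$ whose degree is polynomial in $n$ (Theorem~\ref{thm-linear}).
\item At the size $q^{n-k}$ itself, with $k$ and $d$ fixed, the explicit bound drops from $O((n\log n)^k)$ to $O((n\log n)^{k/2})$ (Theorem~\ref{thm-sqrt}).
\item If $q$ is large and $k+\log d=o(\eps n)$, there exists a set of size $q^{(1-\eps)n}$ with intersections at most $(1+o(1))(k+1)d/\eps$ (Theorem~\ref{thm-generic}). The order $kd/\eps$ is optimal when $\eps<1/40$ and $k\ge2\log(1/\eps)$.
\end{enumerate}
The first three hold over every finite field. We do not know how to make the fourth explicit.

The explicit constructions develop the method of \cite{DKL}, which compares the orders of the poles of the coordinates along a curve. We use it to show that {\em each} defining equation multiplies the least possible degree of a curve. Many equations of low degree can then do the work of $k$ equations of high degree, and B\'ezout's inequality charges us for only $k$ of them. Over a finite field, norm maps force the poles to have large residue degree, which gives further savings.

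\paragraph{Organization:} Section~\ref{sec-closure} describes the basic construction and states two theorems about it over the algebraic closure. Section~\ref{sec-lemmas} collects three lemmas, and the two theorems are proved in Sections~\ref{sec-proofmain} and~\ref{sec-proofrate}. Finite fields are treated in Section~\ref{sec-finite}, the non-explicit construction in Section~\ref{sec-generic}, and lower bounds in Section~\ref{sec-lower}.

\section{The Construction in the Algebraic Closure}\label{sec-closure}

A variety is a Zariski closed subset of $\bF^n$, and its degree is the sum of the degrees of its irreducible components. It need not be defined over $\F$ unless we say so. We use two standard facts \cite{Heintz}: the closure of a linear image of a $(k,d)$-variety is a $(k,d)$-variety, and a variety of degree $d$ is cut out by polynomials of degree at most $d$. Logarithms are in base $2$. In the statements below, implied constants are absolute unless they carry a subscript.

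Let $1\le c<n$ and let $\F$ be any field containing distinct elements $\beta_1,\ldots,\beta_c,\gamma_1,\ldots,\gamma_n$. Put $A_{i,j}=1/(\beta_i-\gamma_j)$. This is a Cauchy matrix, so all its square submatrices are invertible. Let $p_1,\ldots,p_n,e_2,\ldots,e_c$ be distinct primes in an interval $[E,E']$, where $2<E\le E'\le 2E$. Denote the coordinates of $\bF^n$ by $x_1,\ldots,x_{n-c},z_1,\ldots,z_c$, and put $y_j=\sum_{l}\gamma_j^{l-1}x_l$. Let $U\subset\bF^n$ be defined by
\begin{equation}\label{eq-U}
z_1=\sum_{j}A_{1,j}\,y_j^{p_j},\qquad\qquad
z_i=z_{i-1}^{e_i}+\sum_{j}A_{i,j}\,y_j^{p_j}\quad(2\le i\le c).
\end{equation}
Thus $U$ is the graph of a polynomial map $\bF^{n-c}\to\bF^c$ with coefficients in $\F$, and it is cut out by equations of degree at most $E'$.

\begin{thm}\label{thm-main}
Every subvariety of $U$ of positive dimension has degree at least $E^{c+1}/E'$. Moreover, let $1\le k\le c$ and $d\ge1$, and put $\lambda=\lceil k/(c+1-k)\rceil$. Then the primes can be chosen so that every $(k,d)$-variety $V\subset\bF^n$ satisfies
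$$
|V\cap U|\le d\cdot O\big(d^{1/(c+1-k)}+\lambda n\log n\big)^k .
$$
\end{thm}

For fixed $n$ this is $O_n(d^{(c+1)/(c+1-k)})$. The exponent equals $k+1$ when $c=k$, as in \cite[Theorem 2.1]{DKL}. One more equation lowers it to $k/2+1$, and $c=2k-1$ lowers it to $2$. The first assertion is an explicit affine counterpart of a theorem of Chen, Church and Zhao \cite{CCZ} about curves on general complete intersections.

Cartesian products, used as in \cite{DL,DKL}, remove the term $n\log n$.

\begin{thm}\label{thm-rate}
Let $0<\eps<1$, $1\le k\le\eps n/2$ and $d\ge1$, and let $\F$ be a field with at least $2n$ elements. There is a product $U\subset\bF^n$ of varieties of the form \eqref{eq-U}, with $\dim U\ge(1-\eps)n$, such that every $(k,d)$-variety $V$ satisfies
$$
|V\cap U|\le d\cdot O\left(\frac{k\log(2k/\eps)+\log d}{\eps}+d^{4/(\eps n)}\right)^k .
$$
\end{thm}

The last term is at most $16$ when $d\le 2^{\eps n}$.

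\section{Three Lemmas}\label{sec-lemmas}

In this section and the next, $\F$ is finite or algebraically closed. The statements of Section~\ref{sec-closure} are unaffected if we replace $\F$ by $\bF$.

\subsection{A lemma on intersections}

The following use of B\'ezout's inequality is well known; compare \cite{HS}.

\begin{lem}\label{lem-bezout}
Let $V$ be a $(k,d)$-variety, and let $U$ be cut out by any number of polynomials of degree at most $D$, where $D\ge1$.
\begin{enumerate}
\item If $V\cap U$ is finite then $|V\cap U|\le dD^k$.
\item If $V\cap U$ is infinite and defined over $\F$, then it contains an $\F$-irreducible variety of positive dimension and degree at most $dD^{k-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Give a variety the weight $\sum_Z\deg(Z)D^{\dim Z}$, summed over its irreducible components. A hypersurface of degree at most $D$ either contains $Z$, or cuts it in components of dimension $\dim Z-1$ and total degree at most $D\deg Z$. So intersecting with it does not increase the weight, and $V\cap U$ has weight at most $dD^k$. This proves the first item. For the second, take an $\F$-irreducible component of positive dimension.
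\end{proof}

\begin{remark}
The authors of \cite{DKL} suspected that the bound $(d+m)^{O(k^2)}$ for their product $U^{n/m}$ could be replaced by $(d+m)^{O(k)}$. The first item confirms this. Their Theorem 2.2 shows that the intersection is finite, and their equations have degree $O((d+m)\log(d+m))$.
\end{remark}

\subsection{A lemma on poles}

Given a discrete valuation $v$ with value group $\Z$, write $\rho(h)=-v(h)$ for the order of the pole of $h$, with $\rho(0)=-\infty$. For a vector, $\rho$ denotes the maximum over its entries. The next lemma is a quantitative form of the Laurent series lemma of \cite{DKL}.

\begin{lem}\label{lem-pole}
Let $Z\subset\bF^n$ be an $\F$-irreducible variety of positive dimension, with function field $K$ and vector of coordinate functions $w\in K^n$. There are a purely transcendental extension $K_0\subset K$ of $\F$ and a discrete valuation of $K$, trivial on $K_0$ and with residue field of finite degree $f$ over $K_0$, such that
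$$\rho(w)\ge1\qquad\text{and}\qquad f\cdot\rho(w)\le\deg Z.$$
\end{lem}
\begin{proof}
Let $K_0$ be generated by $\dim Z-1$ algebraically independent coordinates. Then $K/K_0$ is a function field in one variable. Some coordinate is transcendental over $K_0$, and we take the valuation at one of its poles. Choose $i$ with $\rho(w_i)=\rho(w)$. The pole divisor of $w_i$ has degree $[K:K_0(w_i)]$ over $K_0$ \cite[Theorem 1.4.11]{Sti}, so $f\rho(w)\le[K:K_0(w_i)]$. The right hand side is the degree of a generically finite linear projection of $Z$ to $\A^{\dim Z}$, which is at most $\deg Z$.
\end{proof}

\subsection{A lemma on norms}

Let $\F=\F_q$ and let $h>1$ be a power of a prime $p$. Fix a basis $\omega_1,\ldots,\omega_h$ of $\F_{q^h}$ over $\F$, and consider the linear forms $\xi_i=\sum_l\omega_l^{q^i}X_l$ for $i\in\Z/h$. They are linearly independent. The product $\prod_{j=0}^{p-1}\xi_{jh/p}$ has coefficients in $\F_{q^{h/p}}$. Expanding it in a basis of that field gives a vector $\Nm_h$ of $h/p$ forms of degree $p$ over $\F$, in $h$ variables. On $\F^h$, the map $\Nm_h$ is the norm from $\F_{q^h}$ to $\F_{q^{h/p}}$.

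\begin{lem}\label{lem-norm}
In the situation of Lemma~\ref{lem-pole}, suppose that $h$ does not divide $f$. Then $\rho(\Nm_h(y))=p\cdot\rho(y)$ for all $y\in K^h$.
\end{lem}
\begin{proof}
By homogeneity we may assume $\rho(y)=0$. It then suffices to show that $\Nm_h$ has no nonzero root over the residue field $K_1$. Suppose that $\Nm_h(a)=0$ with $a\in K_1^h$. Conjugating the coefficients of the defining product, we get
$$\prod_{j=0}^{p-1}\xi_{i+jh/p}(a)=0\qquad\text{for all } i\in\Z/h$$
in the compositum $K_1\F_{q^h}$. Since $[K_0\F_{q^h}:K_0]=h$ does not divide $f$, the field $K_1$ does not contain $\F_{q^h}$. So the Galois group of $K_1\F_{q^h}/K_1$ is a nontrivial subgroup of $\Z/h$. As $h$ is a power of $p$, this subgroup contains $h/p$. Hence the $p$ factors of each product are conjugate over $K_1$, and they all vanish. Therefore $a=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proofmain}

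We prove the degree bound for a slightly more general construction, which will be needed in Section~\ref{sec-finite}. Let $b\ge1$ and $L=c+\lceil(n-c)/b\rceil$. Split $x$ into vectors $x^{(1)},\ldots,x^{(L-c)}$ of length $b$, padding with zeros. Take $\gamma_j$, $p_j$ and $A_{i,j}$ as before, now for $j\in[L]$, and put $y_j=\sum_l\gamma_j^{l-1}x^{(l)}$. By interpolation, $x$ is a linear function of any $L-c$ of the vectors $y_j$. Define $U$ by \eqref{eq-U} with $y_j^{p_j}$ replaced by $\phi_j(y_j)$, where the forms $\phi_j$ are of one of two types:
\begin{itemize}
\item {\em Powers:} $\F$ is algebraically closed, $b=1$ and $\phi_j(y)=y^{p_j}$. This is the variety of Theorem~\ref{thm-main}.
\item {\em Norms:} $\F$ is finite, $b\le E$ and $\phi_j(y)=\Nm_{p_j}(y,0,\ldots,0)$.
\end{itemize}

\begin{claim}\label{claim-degree}
In both cases, every $\F$-irreducible variety $Z\subset U$ of positive dimension has degree at least $E^{c+1}/E'$.
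\end{claim}
\begin{proof}
Apply Lemma~\ref{lem-pole} to $Z$. The $z_i$ are polynomials in $x$, so $r=\rho(x)$ is positive. Let $B=\{j: p_j\mid f\}$ and $u=|B|$. Then $f\ge E^u$, so we may assume that $u<c$.

We have $\rho(\phi_j(y_j))\le E'r$ for all $j$. For $j\notin B$ we have $\rho(\phi_j(y_j))=p_j\rho(y_j)$; this is clear for powers and is Lemma~\ref{lem-norm} for norms. Since any $L-c$ of the $y_j$ determine $x$ linearly, $\rho(y_j)=r$ for at least $c+1$ indices $j$. One of these is outside $B$, and for it $\rho(\phi_j(y_j))\ge Er$.

Let $s\in\{0,\ldots,c\}$ be maximal such that $\rho(z_i)<Er$ for all $1\le i\le s$. We first show that
\begin{equation}\label{eq-fr}
fr\ge E^{s+1}/E'.
\end{equation}
If $s\le u$ this follows from $f\ge E^u$. Suppose that $s>u$. The first $s$ equations express $z_1,\ldots,z_s$ as linear combinations of the {\em terms} $\phi_j(y_j)$, $j\in[L]$, and $z_{i-1}^{e_i}$, $2\le i\le s$. The coefficient vectors of the terms are distinct columns of $[A'\,|\,I_s]$, where $A'$ consists of the first $s$ rows of $A$. Any $s$ of these columns are independent, because all square submatrices of $A$ are invertible.

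Call the $u$ terms $\phi_j(y_j)$ with $j\in B$ bad, and the others good. Let $R$ be the largest pole order of a good term. The $i$'th equation shows that $\rho(z_{i-1}^{e_i})\le E'r$ for $i\le s$. Hence
$$Er\le R\le E'r.$$
At least $s-u+1$ good terms have pole order $R$. Otherwise these terms and the bad ones would number at most $s$, and we could solve for each of them as a linear combination of $z_1,\ldots,z_s$ and the remaining terms. This is impossible, since the latter all have pole order less than $R$. The pole order of a good term is divisible by its prime $p_j$ or $e_i$, and the primes are distinct. So $E'r\ge R\ge E^{s-u+1}$, and \eqref{eq-fr} follows.

If $s=c$ we are done, since $\deg Z\ge fr$. Otherwise $\rho(z_{s+1})\ge Er$. Because $E^2>E'$, in each later equation the term $z_{i-1}^{e_i}$ has a larger pole than all the $\phi_j(y_j)$. Inductively, $\rho(z_i)=e_i\rho(z_{i-1})$ for $i>s+1$. Thus
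$$\deg Z\ge f\rho(z_c)\ge frE^{c-s}\ge E^{c+1}/E'.\qedhere$$
\end{proof}

It remains to choose the primes.

\begin{claim}\label{claim-primes}
Let $\lambda=\lceil k/(c+1-k)\rceil$ and let $X>2d^{1/(c+1-k)}$ be an integer. There is an interval $[E,E']\subset[X,2X]$ that contains $\Omega(X/(\lambda\log X))$ primes and satisfies $E^{c+1}/E'>d\,(E')^{k-1}$.
\end{claim}
\begin{proof}
By Chebyshev's estimates, $[X,2X]$ contains $\Omega(X/\log X)$ primes. Cut it into $\lambda$ intervals with $E'/E=2^{1/\lambda}$ and take one with the most primes. Then
$$E^{c+1}/(E')^k=2^{-k/\lambda}E^{c+1-k}\ge(E/2)^{c+1-k}>d.\qedhere$$
\end{proof}

For Theorem~\ref{thm-main} we need fewer than $2n$ primes, so some $X=O(d^{1/(c+1-k)}+\lambda n\log n)$ suffices. Apply Lemma~\ref{lem-bezout} over $\bF$ with $D=E'$. By the two claims $V\cap U$ cannot be infinite, and so $|V\cap U|\le d(E')^k\le d(2X)^k$. This proves the theorem.

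\section{Proof of Theorem~\ref{thm-rate}}\label{sec-proofrate}

Let $c$ be the least integer with $c\ge2k$ and $(c/\eps)^{c/2}\ge d$, or $\lfloor\eps n\rfloor$ if that is smaller. Then $2k\le c\le\eps n$, and either $c=2k$ or $((c-1)/\eps)^{(c-1)/2}<d$. Therefore
\begin{equation}\label{eq-c}
c\log(c/\eps)=O\big(k\log(2k/\eps)+\log d\big),\qquad d^{2/c}\le\max\{c/\eps,\ d^{4/(\eps n)}\}.
\end{equation}
Put $m=\lceil c/\eps\rceil$, so that $c<m\le n$. Split the $n$ coordinates into $\lfloor n/m\rfloor$ blocks, each of size at least $m$ and less than $2m$. Since $c\ge2k$, we have $\lambda=1$ and $1/(c+1-k)\le2/c$. Claim~\ref{claim-primes}, with a suitable $X=O(m\log m+d^{2/c})$, gives an interval $[E,E']$ containing $3m$ primes. Use these primes to define a variety of the form \eqref{eq-U}, with $c$ equations, in each block. Let $U$ be the product. Its codimension is at most $cn/m\le\eps n$.

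An irreducible $Z\subset U$ of positive dimension has a projection of positive dimension to some block. Projection does not increase the degree, so $\deg Z\ge E^{c+1}/E'>d(E')^{k-1}$. The product is still cut out by equations of degree at most $E'$. Lemma~\ref{lem-bezout} gives $|V\cap U|\le d(2X)^k$, and \eqref{eq-c} turns this into the stated bound.

\section{Explicit Sets in Finite Fields}\label{sec-finite}

In this section $\F=\F_q$ is an arbitrary finite field. Each of our sets is the graph of a polynomial map, up to the order of the coordinates. Its size is therefore known exactly, and producing an element from its index, or testing membership, amounts to evaluating the map.

\begin{cor}\label{cor-finite}
For $1\le k\le c<n$ and $d\ge1$ there is an explicit $S\subset\F^n$ of size $q^{n-c}$ whose intersections with $(k,d)$-varieties obey the bound of Theorem~\ref{thm-main}. For $0<\eps<1$ and $1\le k\le\eps n/2$ there is an explicit $S\subset \F^n$ of size at least $q^{(1-\eps)n}$ whose intersections obey the bound of Theorem~\ref{thm-rate}.
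\end{cor}
\begin{proof}
The construction uses $L+c$ field elements and $L+c-1$ odd primes not exceeding $E'$, so $L+c\le E'$. If $q\ge E'$ we can therefore take $S=U\cap\F^n$. If $q<E'$, any set will do, for example a coordinate subspace of the right dimension. Indeed, Lemma~\ref{lem-bezout} applied to the equations $X_i^q=X_i$ gives $|V\cap\F^n|\le dq^k\le d(E')^k$.
\end{proof}

These sets are built and indexed deterministically, in time polynomial in $n$, $E'$ and $\log q$. The next two constructions use the maps $\Nm_h$, so they also need irreducible polynomials over $\F$ of the relevant degrees $h$. These are found once, in time polynomial in $h$ and $\log q$ by a zero-error randomized algorithm, or deterministically in time polynomial also in the characteristic \cite{Shoup}. Everything else is deterministic.

We first improve the dependence on $n$ at the size $q^{n-k}$. For lines, a square root saving of this kind was found by F\"uhrer and Taranchuk \cite{FT}.

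\begin{thm}\label{thm-sqrt}
For $1\le k<n$ and $d\ge1$ there is an explicit $S\subset\F^n$ of size $q^{n-k}$ such that every $(k,d)$-variety $V\subset\bF^n$ satisfies
$$|V\cap S|\le d\cdot O\big(d+\sqrt{kn\log n}+k^2\log n\big)^k.$$
\end{thm}
\begin{proof}
Use the construction with norms from Section~\ref{sec-proofmain}, with $c=\lambda=k$ and $b=X$. It needs at most $2k+n/X$ primes. Claim~\ref{claim-primes} supplies them for some $X=O(d+\sqrt{kn\log n}+k^2\log n)$ with $X>2d$. As in the last proof we may assume that $q\ge E'$, and we take $S=U\cap\F^n$.

Let $W$ be the intersection of the Galois conjugates of $V$. It is defined over $\F$, contains $V\cap\F^n$, and is cut out by polynomials of degree at most $d\le E'$. Apply Lemma~\ref{lem-bezout} to $V$ and $W\cap U$, with $D=E'$. Their intersection is $W\cap U$, which is defined over $\F$. By Claims~\ref{claim-degree} and~\ref{claim-primes} it is finite, so it has at most $d(E')^k$ points.
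\end{proof}

The second construction gives a bound that is linear in $d$. Like the random bound in \cite{DKL}, it is restricted to varieties defined over $\F$. Its cascade of shrinking blocks is modeled on Spielman's codes \cite{Spi}.

\begin{thm}\label{thm-linear}
Let $0<\eps<1$ and let $a\ge1$ be an integer. There is $D=O(a/\eps+a\log a)$ with the following property. For every $n\ge D^6$ there is an explicit $S\subset\F^n$ of size at least $q^{(1-\eps)n}$ such that
$$|V\cap S|\le dD^k$$
for all $k,d$ with $dD^k\le n^a$ and all $(k,d)$-varieties $V$ defined over $\F$.
\end{thm}

In particular, for fixed $k,\eps,a$ and large $n$, one set has intersections $O_{k,\eps,a}(d)$ for all $d\le n^{a-1}$.

\begin{proof}
Let $p_1,\ldots,p_{3a}$ be the smallest $3a$ primes that are at least $24a/\eps$, and let $D$ be the largest of them. Chebyshev's estimates give the bound on $D$. Let $h_i$ be the largest power of $p_i$ not exceeding $\sqrt n$. Then $h_i>\sqrt n/D\ge n^{1/3}$.

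For a vector $w$ of length $\nu>\sqrt n$, define $H(w)$ as follows. For each $i$, cut $w$ into $\lceil\nu/h_i\rceil$ pieces of length $h_i$, padding with zeros, and apply $\Nm_{h_i}$ to each piece. Concatenate all the results. The length of $H(w)$ is at most $\sum_i2\nu/p_i\le\eps\nu/4$.

Start with a vector $w_0$ of $\lceil(1-\eps)n\rceil$ free variables. Put $w_{j+1}=H(w_j)$ as long as $w_j$ is longer than $\sqrt n$. After that, take $\lceil a\log n\rceil$ further steps, in which $w_{j+1}$ is obtained by squaring each entry of $w_j$. The total length of all the $w_j$ is at most
$$(1-\eps)n+1+\eps n/3+\sqrt n\,\lceil a\log n\rceil\le n,$$
where we used $a\le\eps n^{1/6}/24$ and $\log n\le n^{1/3}$. Add zero coordinates to reach length $n$. This defines a graph $U\subset\bF^n$, cut out by equations of degree at most $D$. Let $S=U\cap\F^n$.

Let $Z\subset U$ be $\F$-irreducible of positive dimension, and apply Lemma~\ref{lem-pole}. All coordinates are polynomials in $w_0$, so $w_0$ has a pole. If every $h_i$ divides $f$, then $f\ge\prod_ih_i\ge n^a$. If some $h_i$ does not divide $f$, then Lemma~\ref{lem-norm} shows that $H(w)$ has a pole whenever $w$ does. In that case every $w_j$ has a pole, and the squaring steps give the last one a pole of order at least $n^a$. In both cases $\deg Z\ge n^a>dD^{k-1}$, and Lemma~\ref{lem-bezout} finishes the proof.
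\end{proof}

\section{Comparison With a Generic Construction}\label{sec-generic}

We now ask what can be achieved without explicitness. We take the graph of a generic polynomial map, following the random algebraic method \cite{Bukh} that was applied to evasive sets in \cite{ST,LNZ}. The usual argument counts the parameters of a $(k,d)$-variety, and there can be $\Omega_k(d^{k+1})$ of them. We count the parameters of the points on it instead.

\begin{thm}\label{thm-generic}
Let $1\le k\le c<n$ and $d\ge1$, and let $q$ be sufficiently large in terms of $n$ and $d$. In each of the following cases there is a set $S\subset\F_q^n$ of size $q^{n-c}$ such that the stated bound holds for every $(k,d)$-variety $V$.
\begin{enumerate}
\item If $m=\lceil6k+4\log d\rceil\le c$, then $\displaystyle|V\cap S|\le\frac{n-m+1}{c-m+1}\,(k+1)d$.
\item If $24k\le c$, with $d$ arbitrary, then $\displaystyle|V\cap S|\le\frac{2n}{c}\,(k+1)d^{\,1+21k/c}$.
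\end{enumerate}
\end{thm}

Let $\F_0$ be a prime field and let $\Omega$ be an algebraically closed field of infinite transcendence degree over it. Call $N$ points of $\Omega^m$ {\em generic} if their $mN$ coordinates are algebraically independent over $\F_0$. Any two generic $N$-tuples are conjugate under an automorphism of $\Omega$.

We use two standard facts about families. First, take the closure of a $(k,d)$-variety in affine space over a discrete valuation ring. Then its special fiber is supported on a $(k,d)$-variety. Second, the $N$-tuples that lie on some $(k,d)$-variety form a Zariski closed set, given by the same integer equations in all characteristics. Indeed, this set is constructible over $\Z$ because $(k,d)$-varieties form a bounded family, and it is stable under specialization by the first fact. In particular, if $N$ generic points lie on a $(k,d)$-variety, then so do any $N$ points over any algebraically closed field of the same characteristic.

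We begin by bounding the number of generic points on a variety. For curves, a sharper result is proved in \cite{CLO}. Fix $N$ and generic points $P_1,\ldots,P_N\in\Omega^m$, and let
$$\kappa(m,k)=\sup_Z\frac{|\{i:P_i\in Z\}|}{\deg Z},$$
where $Z\subset\Omega^m$ ranges over irreducible varieties of dimension at most $k$. Thus $\kappa(m,k)=N$ for $k\ge m\ge0$. Put $\kappa(m,-1)=0$. Any $(k,d)$-variety contains $P_i$ for at most $d\,\kappa(m,k)$ indices $i$.

\begin{claim}\label{claim-recursion}
For $m\ge1$ and $k\ge0$ we have $2\kappa(m,k)\le1+\kappa(m-1,k)+\kappa(m-1,k-1)$.
\end{claim}
\begin{proof}
Let $Z$ be irreducible of degree $\delta$, and suppose that it contains $M\ge1$ of the points. The right hand side is nondecreasing in $k$, so we may assume that $\dim Z=k$. The cases $k=0$ and $k=m$ are immediate, so let $1\le k<m$. We will degenerate a projection of $Z$ so that most of the points lie on two components of the limit, in the spirit of bend-and-break.

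A linear change of coordinates over $\overline{\F_0}$ keeps the points generic. After such a change, the projection $\pi$ that forgets the last coordinate $Y$ is finite on $Z$. Write $P_i=(a_i,b_i)$ with $a_i\in\Omega^{m-1}$. Let $K\subset\Omega$ be a finitely generated field over which $Z$ and the points are defined. The coordinates of the $a_i$, the ratios $b_i/b_1^i$ for $i\ge2$, and $b_1$ are algebraically independent. Extend them to a transcendence basis of $K$, and extend the $b_1$-adic valuation from the corresponding rational function field to $K$. We obtain a discrete valuation $v$ for which the numbers $v(b_i)$ are distinct, and such that the $a_i$ remain generic over the residue field. Let $R$ be its valuation ring and $t$ a uniformizer, with $v(t)=1$. The residue field is finitely generated, and we embed it in $\Omega$.

Let $\cZ$ be the closure of $\pi(Z)$ in $\A_R^{m-1}$, and let $\cX$ be its normalization in the function field $K(Z)$. Since $R$ is essentially of finite type over a field, $\cX\to\cZ$ is finite. Its degree $\mu$ satisfies $\mu\deg\pi(Z)\le\delta$. Let $W_1,\ldots,W_l$ be the components of the special fiber of $\cX$, and let $W_1',\ldots,W_l'$ be their images in $\cZ$. These have dimension $k$ and need not be distinct. The divisor of $t$ on $\cX$ pushes forward to $\mu$ times the divisor of $t$ on $\cZ$ \cite[\S1.4, \S20.1]{Ful}, and the latter has degree at most $\deg\pi(Z)$ by flatness. Hence
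\begin{equation}\label{eq-W}
l\le\sum_{j=1}^l\deg W_j'\le\delta .
\end{equation}
Let $C$ be the special fiber of the closure of $\pi(Z\cap\{Y=0\})$. Since $Y$ does not vanish identically on $Z$, this is a $(k-1,\delta)$-variety. Define the {\em slope} of $W_j$ to be $\sigma_j=\ord_{W_j}(Y)/\ord_{W_j}(t)$.

Suppose that $P_i\in Z$. The generic fiber of $\cX$ is the normalization of $Z$, so it has a point $\tilde P_i$ above $P_i$. By finiteness, $\tilde P_i$ specializes to a point $Q_i$ of the special fiber lying above $a_i$. The function $g=Y/b_i$ is regular on the generic fiber and equals $1$ at $\tilde P_i$. Its order along $W_j$ has the sign of $\sigma_j-v(b_i)$.

Some $W_j$ through $Q_i$ has $\sigma_j\le v(b_i)$. Otherwise no polar divisor of $g$ passes through $Q_i$. By normality $g$ is then regular at $Q_i$, and it vanishes there because it vanishes on a component through $Q_i$. But $g-1$ vanishes at $\tilde P_i$, and hence at $Q_i$, a contradiction. If $a_i\notin C$, then every zero divisor of $g$ through $Q_i$ is one of the $W_j$. The same argument then applies to $1/g$, and shows that some $W_j$ through $Q_i$ has $\sigma_j\ge v(b_i)$.

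It follows that $Q_i$ lies on at least two of the $W_j$, unless $a_i\in C$ or $v(b_i)$ is one of the slopes. The first exception occurs for at most $\delta\kappa(m-1,k-1)$ indices $i$, and the second for at most $l\le\delta$. Every $Q_i$ lies on at least one $W_j$. Counting incidences and using \eqref{eq-W}, we get
$$2M-\delta-\delta\kappa(m-1,k-1)\le\sum_{j=1}^l|\{i:a_i\in W_j'\}|\le\delta\kappa(m-1,k).$$
Dividing by $\delta$ proves the claim.
\end{proof}

For $m>k$, let $G(m)$ be the largest number of generic points of $\Omega^m$ that lie on a $(k,d)$-variety.

\begin{claim}\label{claim-G}
We have $G(m)\le(2^kd)^{m/(m-k)}$. If $m\ge6k+4\log d$, then $G(m)\le(k+1)d$.
\end{claim}
\begin{proof}
If $N$ generic points lie on a $(k,d)$-variety, then so do $N$ distinct points of a grid of side $e=\lceil N^{1/m}\rceil$. The grid is cut out by polynomials of degree $e$, so Lemma~\ref{lem-bezout} gives $N\le de^k\le2^kdN^{k/m}$. This is the first bound.

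For the second, Claim~\ref{claim-recursion}, Pascal's rule and induction on $m$ give
$$\kappa(m,k)\le k+1+N2^{-m}\sum_{j=0}^k\binom mj\le k+1+N3^k(2/3)^m,$$
where the last step uses $\sum_{j\le k}\binom mj\le3^k(1+1/3)^m$. Suppose that $N=(k+1)d+1$ generic points lie on a $(k,d)$-variety. Then $N\le d\kappa(m,k)$. Since $N\le3^kd$, this gives $1\le9^kd^2(2/3)^m$. That is false for $m\ge6k+4\log d$, because $(3/2)^6>9$ and $(3/2)^4>4$.
\end{proof}

The next claim shows that a configuration with many parameters has a large generic piece. Transcendence degrees are over $\F_0$ unless we indicate otherwise.

\begin{claim}\label{claim-trdeg}
Let $k<m\le n$. If $N$ points of $\Omega^n$ lie on a $(k,d)$-variety, then their coordinates generate a field of transcendence degree at most $(m-1)N+(n-m+1)G(m)$.
\end{claim}
\begin{proof}
Let $P$ be the $N\times n$ matrix whose rows are the points. Let $T$ be an $n\times n$ matrix with entries algebraically independent over $\F_0(P)$. The matrices $P$ and $PT$ generate the same field over $\F_0(T)$, so $\trdeg\F_0(P)\le\trdeg\F_0(PT)$. Let $u_1,\ldots,u_n$ be the columns of $PT$. Each permutation of these columns is induced by an automorphism of $\F_0(P,T)$, namely the one that permutes the columns of $T$.

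Let $\tau$ be the transcendence degree of $u_m$ over $\F_0(u_1,\ldots,u_{m-1})$. By symmetry, each $u_j$ with $j\ge m$ has the same transcendence degree over this field. Therefore
$$\trdeg\F_0(PT)\le(m-1)N+(n-m+1)\tau.$$
Choose a set $I$ of $\tau$ rows in which the entries of $u_m$ are independent over $\F_0(u_1,\ldots,u_{m-1})$. By symmetry again, for each $j\le m$ the entries of $u_j$ in the rows $I$ are independent over the other $m-1$ of the first $m$ columns. So the submatrix $I\times[m]$ of $PT$ consists of $\tau$ generic points of $\Omega^m$. They lie on a linear image of the given variety, and so $\tau\le G(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
Let $k<m\le c$, and let $G$ be an upper bound for $G(m)$ from Claim~\ref{claim-G}. Let $N$ be the least integer greater than $\frac{n-m+1}{c-m+1}G$. Take $c$ polynomials of degree $N-1$ in $n-c$ variables whose coefficients, $J$ in all, are algebraically independent. Suppose that $N$ distinct points of their graph lie on a $(k,d)$-variety, and let $K$ be the field generated by these points. Their projections to $\Omega^{n-c}$ are distinct, so by interpolation the coefficients satisfy $cN$ independent affine-linear equations over $K$. Thus $J\le\trdeg K+J-cN$. With Claim~\ref{claim-trdeg} this gives
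$$cN\le\trdeg K\le(m-1)N+(n-m+1)G,$$
contradicting the choice of $N$.

Call a coefficient vector bad if its graph has $N$ distinct points on a $(k,d)$-variety. By elimination of quantifiers, badness is determined by the vanishing pattern of a finite list of integer polynomials, the same list in all characteristics. In a given characteristic, multiply those members of the list that are not identically zero. The product vanishes on every bad vector, because a generic vector is not bad. Its degree is bounded in terms of $n$ and $d$. So for large $q$ some vector in $\F_q^J$ is not bad, and we let $S$ be the set of $\F_q$-points of its graph. Then $|V\cap S|\le\frac{n-m+1}{c-m+1}G$.

The first item follows with $G=(k+1)d$. For the second, take $m=\lceil c/2\rceil$, so that $\frac{n-m+1}{c-m+1}\le2n/c$. If $d\le2^{c/16}$, then $m\ge6k+4\log d$ and we can again use $G=(k+1)d$. Otherwise $2^k\le d^{16k/c}$, and we use
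$$G=(2^kd)^{m/(m-k)}\le d^{(1+16k/c)(1+3k/c)}\le d^{1+21k/c}.\qedhere$$
\end{proof}

\section{Lower Bounds}\label{sec-lower}

We first show that the exponent in Theorem~\ref{thm-main} is best possible for every $c$, even among sets with no algebraic structure.

\begin{thm}\label{thm-lower}
Let $1\le k\le c<n$ and $d\ge1$. For every $S\subset\F_q^n$ with $|S|\ge q^{n-c}$ there is a $(k,d)$-variety $V$ with
$$|V\cap S|\ge\min\left\{q,\ \frac{d^{(c+1)/(c+1-k)}}{2\,(c+1)!}\right\}.$$
\end{thm}
\begin{proof}
Put $m=c+1$, $e=\lfloor d^{1/(m-k)}\rfloor$ and $N=\binom{e+m-1}{m}$. Then $N\ge(e+1)^m/(2\,m!)\ge d^{m/(m-k)}/(2\,m!)$. By averaging, some $m$-dimensional affine subspace contains at least $q$ points of $S$. So it suffices to show that any $N$ points of $\bF^m$ lie on a $(k,d)$-variety. As explained in Section~\ref{sec-generic}, we may take the points to be generic.

The polynomials of degree less than $e$ in $m$ variables form a space of dimension $N$, and they take arbitrary values at $N$ generic points. Hence for each $i\le m-k$ there is a polynomial of the form $X_i^e+(\text{terms of degree less than }e)$ that vanishes at all the points. The common zero set of these polynomials has degree at most $e^{m-k}\le d$. Its points at infinity lie in the projective $(k-1)$-plane $X_1=\dots=X_{m-k}=0$, so its dimension is at most $k$.
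\end{proof}

Now consider sets of size $q^{(1-\eps)n}$. Any $(k+1)d$ points lie on a union of $d$ affine subspaces of dimension $k$. So the linear growth in $d$ in Theorem~\ref{thm-linear}, and the linear growth in $kd$ in the first item of Theorem~\ref{thm-generic}, cannot be improved.

The factor $1/\eps$ is also needed. Sudakov and Tomon \cite[Theorem 1.1]{ST} proved that, for $\eps<1/20$ and $n$ sufficiently large, every set of size at least $q^{(1-\eps)n}$ has more than $(k-\log(1/\eps))/(8\eps)$ points on some affine subspace of dimension $k$. Suppose that $\eps<1/40$, $k\ge2\log(1/\eps)$ and $d\le2^{n/2}$. Apply their theorem $d$ times with $2\eps$ in place of $\eps$, each time removing $\lceil k/(32\eps)\rceil$ points that lie on one subspace. For large $n$, at least $q^{(1-2\eps)n}$ points remain throughout. The union of the subspaces is a $(k,d)$-variety containing at least $kd/(32\eps)$ points of the set.

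Combine this with Theorem~\ref{thm-generic}, applied with $c=\lfloor\eps n\rfloor$. For fixed $\eps$ and $k$ as above, large $n$, all $d\le2^{\eps n/16}$ and $q$ large in terms of $n$ and $d$, the best possible intersection bound is $\Theta(kd/\eps)$, with absolute constants.

Two gaps remain. Our explicit sets do not reach this last bound: their dependence on $k$ is exponential, and Theorem~\ref{thm-rate} loses a factor $\log^kd$. Also, at the size $q^{n-k}$, the explicit exponent $k/2$ of $n$ in Theorem~\ref{thm-sqrt} is smaller than the non-explicit exponent $1+1/2+\dots+1/k$ of \cite{LNZ} only for $k\le4$.

\end{document}
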